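\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A directed analogue of White's conjecture fails in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~White conjectured that the toric ideal of the bases of a matroid is generated by quadrics, and J.~Blasiak proved this for the spanning trees of a graph. We show that the corresponding statement for the arborescences of a directed graph is false, even with quadrics replaced by binomials of any fixed degree. For digraphs on $n$ vertices, the largest degree of a minimal generator lies between $\lfloor n/2\rfloor-1$ and $n$. The lower bound comes from realizing every bipartite edge ring as a retract of a ring of arborescences. The upper bound combines Edmonds' branching theorem with a single augmenting path.
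\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $D$ be a loopless directed graph on $n\geq 2$ vertices, one of which is designated the root $q$. An \newword{arborescence} of $D$ is a set of arcs that has exactly one arc leaving each vertex other than $q$, no arc leaving $q$, and no directed cycle. In other words, it is a spanning tree directed towards $q$. Fix a field $\K$ and write $t^T=\prod_{e\in T}t_e$. The \newword{arborescence ring} $R_D$ is the $\K$-algebra generated by the monomials $t^T$, each placed in degree $1$. Its \newword{toric ideal} is
\[
I_D=\ker\bigl(\K[z_T : T \text{ an arborescence of } D]\to R_D\bigr),\qquad z_T\mapsto t^T.
\]

Generators of $I_D$ record the ways of rearranging arborescences. A \newword{decomposition} of a multiset $u$ of arcs is a multiset of arborescences whose multiset union is $u$. A \newword{$k$-move} replaces at most $k$ members of a decomposition by other arborescences with the same union. By \cite[Theorem~3.1]{DS}, the ideal $I_D$ is generated in degrees at most $k$ if and only if, for every $u$, any two decompositions of $u$ are joined by a sequence of $k$-moves.

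For the bases of a matroid in place of arborescences, N.~White proved that the ring is normal \cite{White77} and conjectured that $2$-moves always suffice \cite{White80}. J.~Blasiak \cite{Blasiak} established the conjecture for spanning trees of undirected graphs. M.~Larson \cite{Larson} recently disproved its stronger forms, in which a move may swap only one pair of elements. The form with arbitrary $2$-moves is open; see \cite{Ercan} for the known cases.

Arborescences are common bases of two matroids, and there is some reason to expect them to behave like the bases of one. J.~Edmonds' branching theorem \cite{Edmonds} implies that $R_D$ is normal. Y.~Kobayashi, R.~Mahara, and T.~Schwarcz \cite{KMS} showed that any two unions of $k$ disjoint arborescences are joined by exchanges of single arcs. If $D$ is acyclic, then $R_D$ is the Segre coordinate ring of a product of projective spaces, so $2$-moves suffice. Moreover, for the other classical family of common bases, the perfect matchings of a bipartite graph, the toric ideal is always generated in degrees at most $3$ \cite{YOT,DJ}. For arborescences, however, the only general estimate we know is B.~Sturmfels' bound for normal toric rings \cite[Theorem~13.14]{Sturmfels}, which here has order $n^2$.

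We show that there is no constant bound, and that the true order of growth is linear.

\begin{theorem}\label{thm:main}
Let $g(n)$ be the largest degree of a minimal generator of $I_D$, as $D$ ranges over rooted digraphs on $n$ vertices. For all $n\geq 6$, we have
\[
\lfloor n/2\rfloor-1\;\leq\; g(n)\;\leq\; n.
\]
The lower bound holds already for simple planar digraphs in which one vertex lies on every directed cycle.
\end{theorem}

The lower bound is a special case of a general construction. Let $G$ be a bipartite graph with sides $X$ and $Y$ and without isolated vertices. Its \newword{edge ring} is $\K[G]=\K[s_xs_y: xy\in G]$. Define $D_G$ to be the digraph on $X\sqcup Y\sqcup\{a,q\}$ with arcs
\[
a\to y\quad (y\in Y),\qquad y\to x\quad (xy\in G),\qquad x\to a\ \text{ and }\ x\to q\quad (x\in X).
\]
Call two perfect matchings of $G$ \newword{$k$-equivalent} if one can pass from the first to the second through perfect matchings, replacing at most $k$ edges at each step.

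\begin{theorem}\label{thm:bipartite}
The edge ring $\K[G]$ is a graded algebra retract of $R_{D_G}$. Suppose further that $G$ has a perfect matching. Then there is a multiset $u_G$ of arcs of $D_G$ and a surjection $\pi$ from the decompositions of $u_G$ to the perfect matchings of $G$ with the following property. For every $k\geq2$, two decompositions are joined by $k$-moves if and only if their images under $\pi$ are $k$-equivalent.
\end{theorem}

M.~Bonamy et al.\ \cite{Bonamy} proved that deciding $2$-equivalence of two perfect matchings of a bipartite graph is PSPACE-complete. Theorem~\ref{thm:bipartite} transfers this to arborescences.

\begin{corollary}\label{cor:pspace}
It is PSPACE-complete to decide whether two given decompositions into arborescences are joined by $2$-moves.
\end{corollary}

For spanning trees of undirected graphs, by contrast, Blasiak's theorem says that the answer is always yes.

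We stress the limits of these results. They do not decide White's conjecture for matroids, and we have not found the directed question posed in print. We also do not close the factor of $2$ in Theorem~\ref{thm:main}.

The proofs are in Section~\ref{sec:proof}. The lower bound rests on the familiar fact that long chordless cycles give minimal generators for bipartite edge rings (see, e.g., \cite{OH}). For the upper bound, we grow an arborescence from the root one arc at a time, as in L.~Lov\'asz's proof \cite{Lovasz} of Edmonds' theorem. Section~\ref{sec:example} works out a cubic generator.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:bipartite}}\label{sec:proof}

\subsection*{Proof of Theorem~\ref{thm:bipartite}}
Suppose an arborescence $T$ of $D_G$ has exactly one arc into $q$, say $x\to q$. Then $T$ contains $x'\to a$ for every $x'\in X\smallsetminus\{x\}$. It also contains a unique arc $a\to y$ and a unique arc $y\to x''$. If $x''\neq x$, then $a\to y\to x''\to a$ is a cycle in $T$. Hence $x''=x$, and so $xy$ is an edge of $G$. We call $xy$ the \newword{label} of $T$.

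Every edge occurs as a label. Indeed, fix a function $h\colon Y\times X\to X$ such that $h(y,x)$ is always adjacent to $y$, and such that $h(y,x)=x$ whenever $xy\in G$. For $x\in X$ and $xy\in G$, set
\[
F_x=\{x\to q\}\cup\{x'\to a: x'\neq x\}\cup\{y'\to h(y',x):y'\in Y\},
\qquad T_{xy}=F_x\cup\{a\to y\}.
\]
In $T_{xy}$, every vertex leads to $x$, to $a$, or to $q$, and there is a path $a\to y\to x\to q$. Thus $T_{xy}$ is an arborescence with label $xy$.

The substitution $s_x\mapsto t^{F_x}$, $s_y\mapsto t_{a\to y}$ restricts to a homomorphism
\[
\sigma\colon\K[G]\to R_{D_G},\qquad s_xs_y\mapsto t^{T_{xy}}.
\]
To define a left inverse, give $t^T$ the weight $(\text{number of arcs of $T$ into $q$})-1$. This is a nonnegative grading of $R_{D_G}$, so projection onto the weight $0$ part is a homomorphism. Follow this projection by the substitution $t_{x\to q}\mapsto s_x$, $t_{a\to y}\mapsto s_y$, with all other variables sent to $1$. The composite $\rho$ sends $t^T$ to $s_xs_y$ if $T$ has label $xy$, and to $0$ if $T$ has several arcs into $q$. Therefore $\rho$ maps $R_{D_G}$ to $\K[G]$ and $\rho\sigma=\mathrm{id}$. This proves the first claim.

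Now suppose $G$ has a perfect matching, and let $d=|X|=|Y|$. Let $u_G$ be the multiset union of the $d$ sets $F_x$ and the $d$ arcs $a\to y$. For each perfect matching $M$, the collection
\[
\cT(M)=\{T_{xy}:xy\in M\}
\]
is a decomposition of $u_G$.

Consider an arbitrary decomposition $\cT$ of $u_G$. It has $d$ members, since $u_G$ has $d$ arcs leaving $a$. Each member needs an arc into $q$, and $u_G$ contains each of the $d$ arcs $x\to q$ once. So each member has exactly one such arc, and hence has a label. Each arc $a\to y$ also occurs once, so the labels form a perfect matching $\pi(\cT)$. Since $\pi(\cT(M))=M$, the map $\pi$ is surjective.

We claim that $\cT$ is joined to $\cT(M)$ by $2$-moves, where $M=\pi(\cT)$. Index the members of both decompositions by $X$, according to their arc into $q$. Members with the same index can differ only in their arcs leaving $Y$. Fix $y\in Y$, and let $x$ be its partner in $M$. In both decompositions, the member indexed by $x$ contains $y\to x$. Hence the two decompositions distribute the same multiset of arcs leaving $y$ among their other $d-1$ members. In these other members, no arc enters $y$. Swapping the arcs leaving $y$ between two of them therefore yields two arborescences with unchanged labels, and is a $2$-move. Such swaps realize every redistribution of those arcs. Treating each $y\in Y$ in turn proves the claim.

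A $k$-move changes at most $k$ labels, so decompositions joined by $k$-moves have $k$-equivalent images. Conversely, if $M'$ is obtained from $M$ by replacing at most $k$ edges, then $\cT(M)$ and $\cT(M')$ differ by a $k$-move. Together with the claim, this finishes the proof. \qed

\subsection*{Proof of Corollary~\ref{cor:pspace}}
The digraph $D_G$ and the decompositions $\cT(M)$ can be written down in polynomial time. So hardness follows from Theorem~\ref{thm:bipartite} with $k=2$ and \cite{Bonamy}. The problem lies in PSPACE by Savitch's theorem, because one can guess and check the moves one at a time in polynomial space. \qed

\subsection*{Proof of the lower bound in Theorem~\ref{thm:main}}
Let $d=\lfloor n/2\rfloor-1\geq2$, and let $G$ be a cycle of length $2d$. Then $G$ has exactly two perfect matchings, and they have no edge in common. They are therefore not $(d-1)$-equivalent. By Theorem~\ref{thm:bipartite}, the two decompositions $\cT(M)$ are not joined by $(d-1)$-moves. (For $d=2$ this is immediate, as a $1$-move changes nothing.) Hence $I_{D_G}$ has a minimal generator of degree at least $d$.

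The digraph $D_G$ is simple and has $2d+2$ vertices, and all its directed cycles pass through $a$. It is planar, since we may draw $a$ inside the cycle $G$ and $q$ outside. If $n$ is odd, add one more vertex whose only incident arc goes to $q$. This does not change the toric ideal. \qed

\subsection*{Proof of the upper bound in Theorem~\ref{thm:main}}
For a nonempty set $R$ of vertices, an \newword{$R$-forest} is a set of arcs with exactly one arc leaving each vertex outside $R$, no arc leaving a vertex of $R$, and no directed cycle. We use the following form of Edmonds' theorem \cite{Edmonds}. Given nonempty vertex sets $R_1,\dots,R_m$, a digraph contains pairwise disjoint $R_i$-forests, one for each $i$, if and only if every nonempty vertex set $S$ is left by at least
\begin{equation}\label{eq:edmonds}
\#\{i: R_i\cap S=\emptyset\}
\end{equation}
arcs.

Let $T_1,\dots,T_d$ and $A_1,\dots,A_d$ be decompositions of the same multiset $u$. We must join them by $n$-moves. Treat the copies of each arc in $u$ as distinct parallel arcs, so that both decompositions become partitions of a single set of arcs. By induction on $d$, it suffices to reach $T_1=A_1$ by $n$-moves.

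Let $U$ be the set of vertices whose path to $q$ in $A_1$ lies entirely in $T_1$, and let $W\subseteq A_1\cap T_1$ be the union of these paths. Suppose $T_1\neq A_1$. Then $A_1$ contains an arc $e=(v\to w)$ with $v\notin U$ and $w\in U$. By the definition of $U$, we have $e\notin T_1$, so after renumbering we may assume $e\in T_2$. We will find an $n$-move after which the first arborescence contains $W\cup\{e\}$. Such a move enlarges $U$, so repeating it finishes the proof.

For $\{1,2\}\subseteq J\subseteq\{1,\dots,d\}$, put
\[
E_J=\Bigl(\bigcup_{j\in J}T_j\Bigr)\smallsetminus(W\cup\{e\}),
\]
and write $E=E_{\{1,\dots,d\}}$ and $Z=\{w,q\}$. Note that $v\notin Z$. We first find a set $J$ such that
\begin{equation}\label{eq:paths}
|J|\leq n\quad\text{and}\quad E_J\text{ contains $|J|-1$ arc-disjoint paths from $v$ to $Z$.}
\end{equation}

For $j\geq3$, let $P_j$ be the path in $T_j$ from $v$ to the first vertex of $Z$ that it meets. These are $d-2$ arc-disjoint paths in $E$. On the other hand, $A_2,\dots,A_d$ avoid $W\cup\{e\}\subseteq A_1$, so $E$ contains $d-1$ arc-disjoint paths from $v$ to $Z$. Thus the unit-capacity flow $\sum_{j\geq3}P_j$ is not maximum, and it has an augmenting path $\Pi$. This is a path from $v$ to $Z$, without repeated vertices, whose forward arcs are arcs of $E$ on no $P_j$ and whose backward arcs each lie on some $P_j$. Set
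\[
J=\{1,2\}\cup\{j:\Pi\text{ uses an arc of }T_j\}.
\]

The path $\Pi$ has at most $n-1$ arcs. Its first arc is a forward arc, because no $P_j$ enters $v$. The arcs leaving $v$ are $e$, the initial arcs of the $P_j$, and one arc of $T_1$. So the first arc of $\Pi$ belongs to $T_1$, and $|J|\leq 2+(n-2)=n$. Moreover, $\Pi$ is still an augmenting path in $E_J$ for the flow $\sum_{j\in J,\,j\geq3}P_j$, which has value $|J|-2$. This proves \eqref{eq:paths}.

We now apply Edmonds' theorem to $E_J$, with $R_1=U\cup\{v\}$ and with $R_j=\{q\}$ for $j\in J\smallsetminus\{1\}$. Let $S$ be a nonempty vertex set. If $q\in S$, then \eqref{eq:edmonds} is $0$. So assume $q\notin S$. There are two cases.
\begin{itemize}
\item[(i)] The arc $e$ leaves $S$. Then $v\in S$, so \eqref{eq:edmonds} equals $|J|-1$. Since $S\cap Z=\emptyset$, the paths of \eqref{eq:paths} supply that many arcs leaving $S$.
\item[(ii)] The arc $e$ does not leave $S$. Then each $T_j$ with $j\in J\smallsetminus\{1\}$ supplies an arc of $E_J$ leaving $S$. If in addition $S\cap R_1=\emptyset$, take an arc of $T_1$ leaving $S$. Its tail is not in $U$, so it is not in $W$, and it is the one further arc required.
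\end{itemize}
Hence $E_J$ contains an $R_1$-forest $F$ and arborescences $T_j'$ for $j\in J\smallsetminus\{1\}$, all pairwise disjoint. The set $T_1'=F\cup W\cup\{e\}$ is also an arborescence. The $|J|$ arborescences $T'_j$ are disjoint subsets of $\bigcup_{j\in J}T_j$, so by counting arcs they partition it. Replacing $T_j$ by $T_j'$ for all $j\in J$ is the desired $n$-move. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{An example}\label{sec:example}

Let $G$ be the hexagon in which $y_i$ is adjacent to $x_i$ and $x_{i+1}$, with indices taken modulo $3$. Then $D_G$ has $8$ vertices and $15$ arcs. Take $h(y_i,x_{i+1})=x_{i+1}$, and $h(y_i,x)=x_i$ otherwise. We record an arborescence by listing the head of the arc leaving each vertex. The two perfect matchings of $G$ give the decompositions
\[
\begin{array}{c|c|ccc|ccc}
 & a & y_1&y_2&y_3&x_1&x_2&x_3\\ \hline
T_{x_1y_1}& y_1 & x_1&x_2&x_1& q&a&a\\
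T_{x_2y_2}& y_2 & x_2&x_2&x_3& a&q&a\\
T_{x_3y_3}& y_3 & x_1&x_3&x_3& a&a&q
\end{array}
\qquad\text{and}\qquad
\begin{array}{c|c|ccc|ccc}
 & a & y_1&y_2&y_3&x_1&x_2&x_3\\ \hline
T_{x_1y_3}& y_3 & x_1&x_2&x_1& q&a&a\\
T_{x_2y_1}& y_1 & x_2&x_2&x_3& a&q&a\\
T_{x_3y_2}& y_2 & x_1&x_3&x_3& a&a&q
\end{array}
\]
Corresponding columns agree as multisets, so both tables decompose the same multiset $u_G$.

In the column of $y_i$, the row containing $a\to y_i$ has a forced entry, and the other two entries may be swapped. On the left, these two entries are different for each $i$, so we obtain $2^3=8$ decompositions. On the right, they are equal for each $i$, so we obtain only one. Thus $u_G$ has exactly nine decompositions. Eight of them are joined by $2$-moves, while the ninth admits no nontrivial $2$-move. It follows that the cubic
\[
z_{T_{x_1y_1}}z_{T_{x_2y_2}}z_{T_{x_3y_3}}-z_{T_{x_1y_3}}z_{T_{x_2y_1}}z_{T_{x_3y_2}}\in I_{D_G}
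\]
does not lie in the ideal generated by the quadrics of $I_{D_G}$. If we forget the directions of the arcs, then the two tables are joined by $2$-moves of spanning trees, by \cite{Blasiak}. Every such sequence of moves must pass through a spanning tree that is not an arborescence of $D_G$.

\end{document}
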